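\documentclass{article}
\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[top=1in, bottom=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tor}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pee}{\mathcal{P}}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{A short proof of stability for the norm bound on the permanent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $n \times n$ complex matrix $A$ of operator norm at most $1$ satisfies $|\per(A)| \leq 1$. Berkowitz and Devlin proved that the permanent is exponentially small unless $h_\infty$, the average over the rows of the largest modulus of an entry, is close to $1$. We give a short proof that uses only calculus and the Cauchy--Schwarz and Jensen inequalities. It yields both of their theorems, complex and real, with the stated constants. It also yields the stronger bound $|\per(A)| \leq e^{-n(1-h_\infty)/176}$, which confirms their conjecture.
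\end{abstract}

\section{Introduction}\label{section intro}
The \textit{permanent} and the \textit{operator norm} of an $n \times n$ complex matrix $A = (a_{i,j})$ are
\[
\per(A) = \sum_{\sigma \in S_n} \prod_{i=1}^{n} a_{i,\sigma(i)}
\qquad \text{and} \qquad
\Vert A \Vert_2 = \max_{\Vert x \Vert_2 = 1} \Vert Ax \Vert_2 .
\]
Let $\Pee$ be the set of matrices obtained from permutation matrices by replacing each $1$ with a complex number of modulus $1$. These are the extremal cases of an inequality of Gurvits \cite{gurvits} (see also \cite{aaronson, nguyen}).

\begin{theorem}\label{norm result}
Every $n \times n$ complex matrix satisfies $|\per(A)| \leq \Vert A \Vert_2^n$. Equality holds exactly for the scalar multiples of members of $\Pee$.
\end{theorem}

Aaronson and Hance \cite{aaronson} asked whether this inequality is stable, and Aaronson and Nguyen \cite{nguyen} considered a quantitative form of the problem.

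\paragraph*{Question A:} Does near equality in Theorem \ref{norm result} force $A/\Vert A \Vert_2$ to lie near $\Pee$?

\paragraph*{Question B:} Which matrices of norm at most $1$ have $|\per(A)| \geq n^{-C}$?

\paragraph*{}Aaronson and Nguyen treated stochastic matrices, as well as a related problem about orthogonal matrices that nearly preserve the hypercube. Berkowitz and Devlin \cite{bd} answered Question A for all matrices, using the following parameters.

\paragraph*{Definition:} If $r_1, \ldots, r_n$ are the rows of $A$ and $p \in \{2, \infty\}$, put $h_p = \frac{1}{n} \sum_i \Vert r_i \Vert_p$.

\paragraph*{}Every row and column has Euclidean length at most $\Vert A \Vert_2$. Hence $0 \leq h_\infty \leq h_2 \leq \Vert A \Vert_2$, and $h_\infty = \Vert A \Vert_2$ only for multiples of members of $\Pee$. Here are the main theorem of \cite{bd} and its companion for real matrices, which is the better of the two very near $\Pee$.

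\begin{theorem}[Berkowitz and Devlin \cite{bd}, 2016]\label{main theorem}
If $A \in \C^{n \times n}$, $T > 0$ and $\Vert A \Vert_2 \leq T$, then
\begin{itemize}
\item[(i)] $|\per(A)| \leq 2T^{n} \exp \Big[-3n\Big(1- \frac{\sqrt{\pi}}{2} h_{2}/T - \big(1- \frac{\sqrt{\pi}}{2} \big)h_{\infty} /T \Big)^2/100 \Big]$,
\item[(ii)] $|\per(A)| \leq 2 T^{n} \exp[-n(1-h_{\infty} / T)^2 /10^{5}]$.
\end{itemize}
\end{theorem}

\begin{theorem}[Berkowitz and Devlin \cite{bd}, 2016]\label{real theorem}
If $A \in \R^{n \times n}$, $T > 0$ and $\Vert A \Vert_2 \leq T$, then
\[
|\per(A)| \leq T^{n} (n+6) \exp \Big[ -\sqrt{n(1-h_{\infty} / T)}\,/400 \Big].
\]
\end{theorem}

Their proof of Theorem \ref{main theorem} combines a sharp Khintchine-type inequality of K\"onig, Sch\"utt and Tomczak-Jaegermann \cite{konig} with Gaussian concentration, and then optimizes a truncation level. Theorem \ref{real theorem} takes a second argument, which splits the rows into two classes and uses inequalities of Talagrand, Hoeffding and Bonami. They also conjectured \cite[Conjecture 1]{bd} that, for $T = 1$, the permanent has modulus at most a polynomial in $n$ times $e^{-cn(1-h_\infty)}$, where $c > 0$ is an absolute constant. We know of no other proof of either theorem, and of no earlier proof of the conjecture.

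We prove one inequality that contains all three statements. The proof uses none of the tools just listed, and it quotes no other result in their place.

\begin{theorem}\label{linear theorem}
If $A \in \C^{n \times n}$, $T > 0$ and $\Vert A \Vert_2 \leq T$, then
\[
|\per(A)| \leq T^n \exp \left[ -\frac{n}{11} \left( 1 - \frac{15 h_2 + h_\infty}{16\,T} \right) \right] \leq T^n \exp \left[ -\frac{n(1 - h_\infty/T)}{176} \right].
\]
\end{theorem}

From \cite{bd} we keep the idea of controlling the permanent by $\Vert AX \Vert_1$, where $X$ is a vector of random phases, and of estimating its mean row by row. The new step is the pointwise inequality \eqref{comparison}, an instance of the triangle inequality that compares the function $\Vert Ax \Vert_1 - n$ with a fixed fraction of itself. It lets us go from the mean to the permanent directly, with no tail bounds and no cases.

\subsection*{Structure of paper}
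Section \ref{section set-up} bounds the permanent by an exponential moment. Section \ref{section proof} estimates that moment and proves Theorem \ref{linear theorem}. Section \ref{section deduction} compares constants to obtain Theorems \ref{main theorem} and \ref{real theorem}, and Section \ref{section conclusion} returns to Question B.

\section{Set-up with random variables}\label{section set-up}
Let $\Tor = \{ z \in \C : |z| = 1 \}$, and let $X = (X_1, \ldots, X_n)$ be uniform on $\Tor^n$. We use this distribution even when $A$ is real. For integers $m_1, \ldots, m_n$, the monomial $\prod_j X_j^{m_j}$ has mean zero unless every $m_j$ vanishes. Expanding the product therefore gives Glynn's formula \cite{glynn}, in the form used in \cite{bd}:
\[
\per(A) = \E \left[ \prod_{i=1}^{n} \overline{X}_i \, (AX)_i \right].
\]
Taking absolute values and applying $t \leq e^{t-1}$ to each factor, we get
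\begin{equation}\label{glynn bound}
|\per(A)| \leq \E \big[ e^{\Vert AX \Vert_1 - n} \big].
\end{equation}

\subsection*{Reducing to norm at most 1}
Dividing $A$ by $T$ divides $h_2$ and $h_\infty$ by $T$ and the permanent by $T^n$. So from now on we take $T = 1$. By Cauchy--Schwarz,
\begin{equation}\label{norm bound}
\Vert Az \Vert_1 \leq \sqrt{n} \, \Vert Az \Vert_2 \leq \sqrt{n} \, \Vert z \Vert_2 \qquad \text{for all } z \in \C^n .
\end{equation}

\section{Proof of Theorem \ref{linear theorem}}\label{section proof}
We first bound the mean of $\Vert AX \Vert_1$, and then bound the right side of \eqref{glynn bound} in terms of that mean.

\subsection*{Bounding the mean of $\Vert AX \Vert_1$}
The next inequality is proved in \cite{konig} with the better weights $\sqrt{\pi}/2$ and $1 - \sqrt{\pi}/2$. The version we need follows from a count of low moments.

\begin{proposition}\label{mean bound}
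For every $a \in \C^n$, we have $\E \big| \sum_j a_j X_j \big| \leq \frac{15}{16} \Vert a \Vert_2 + \frac{1}{16} \Vert a \Vert_\infty$.
\end{proposition}

\begin{proof}
By homogeneity, assume $\Vert a \Vert_2 = 1$. Put $p_j = |a_j|^2$, $S = |\sum_j a_j X_j|$ and
\[
W = S^2 - 1 = \sum_{j \neq k} a_j \overline{a}_k X_j \overline{X}_k .
\]
View the term indexed by $(j,k)$ as an arc from $j$ to $k$. A product of terms has mean zero unless its arcs decompose into directed cycles. There are no loops, so two such arcs must form a $2$-cycle and three must form a triangle. Summing over ordered tuples, we obtain
\[
\E[W] = 0, \qquad \E[W^2] = \sum_{j \neq k} p_j p_k, \qquad \E[W^3] = 2 \sum_{j,k,l \text{ distinct}} p_j p_k p_l \leq 2 \, \E[W^2].
\]
Since $(S+1)^2 \leq 2(S^2+1) = 2(W+2)$ and $(W+2)(6-W) \leq 16$,
\[
1 + \frac{W}{2} - S = \frac{(S-1)^2}{2} = \frac{W^2}{2(S+1)^2} \geq \frac{W^2}{4(W+2)} \geq \frac{6W^2 - W^3}{64}.
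\]
Taking expectations gives $1 - \E[S] \geq \E[W^2]/16$. Finally, $\E[W^2] = 1 - \sum_j p_j^2 \geq 1 - \max_j p_j \geq 1 - \Vert a \Vert_\infty$.
\end{proof}

\subsection*{From means to exponential moments}
The following lemma is known. It is the dual form, due to Bobkov and G\"otze \cite{bobkov}, of a quadratic transportation inequality on $\Tor^n$; see \cite{gozlan} for a survey. We do not need a good constant, so we can prove it in a few lines. The change of variables follows Talagrand \cite{talagrand}, the use of Pinsker's inequality goes back to Marton \cite{marton}, and the induction follows Maurey \cite{maurey}.

\begin{lemma}\label{transport}
Let $f, g : \Tor^n \to \R$ be continuous, and suppose that $f(y) \leq g(x) + \Vert x - y \Vert_2^2 / 20$ for all $x, y \in \Tor^n$. Then $\log \E[e^{f(X)}] \leq \E[g(X)]$.
\end{lemma}

\begin{proof}
Let $n = 1$, and regard $f$ and $g$ as functions on $[0,1]$ through $s \mapsto e^{2\pi i s}$. A chord is no longer than its arc and $4\pi^2/20 < 2$, so $f(s) \leq g(t) + 2(t-s)^2$. Subtracting the same constant from $f$ and $g$, we may assume $\int_0^1 e^f = 1$, and we must show $\int_0^1 g \geq 0$. The substitution $t = F(s) := \int_0^s e^f$ gives
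\[
\int_0^1 g(t) \, dt = \int_0^1 g(F(s)) \, e^{f(s)} \, ds \geq \int_0^1 f e^f - 2 \sup_{0 < s < 1} (F(s) - s)^2 .
\]
That the right side is nonnegative is Pinsker's inequality. To check it, fix $s \in (0,1)$, put $t = F(s)$, and apply Jensen's inequality for $z \log z$ to $e^f$ on each of $[0,s]$ and $[s,1]$. Since $z(1-z) \leq 1/4$, we get
\[
\int_0^1 f e^f \geq t \log \frac{t}{s} + (1-t) \log \frac{1-t}{1-s} = \int_s^t \frac{t-z}{z(1-z)} \, dz \geq 2(t-s)^2 .
\]

For $n > 1$, write $X = (X_1, X')$ and fix $x_1, y_1 \in \Tor$. The induction hypothesis, applied to $f(y_1, \cdot)$ and $g(x_1, \cdot) + |x_1 - y_1|^2/20$, gives
\[
\log \E \big[ e^{f(y_1, X')} \big] \leq \E[g(x_1, X')] + |x_1 - y_1|^2/20 .
\]
Now apply the case $n = 1$ to the functions $y_1 \mapsto \log \E[e^{f(y_1, X')}]$ and $x_1 \mapsto \E[g(x_1, X')]$.
\end{proof}

\subsection*{Finishing the proof}
Put $f(x) = \Vert Ax \Vert_1 - n$, and let $x, y \in \Tor^n$. Since $|x_j| = |y_j| = 1$, we have $|11 y_j - x_j|^2 = 100 + 11 |x_j - y_j|^2$. The triangle inequality and \eqref{norm bound} thus give
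\[
11 \Vert Ay \Vert_1 - \Vert Ax \Vert_1 \leq \Vert A(11y - x) \Vert_1 \leq \sqrt{100 n^2 + 11 n \Vert x - y \Vert_2^2} \leq 10 n + \frac{11}{20} \Vert x - y \Vert_2^2 .
\]
In terms of $f$, this says
\begin{equation}\label{comparison}
f(y) \leq \frac{f(x)}{11} + \frac{\Vert x - y \Vert_2^2}{20}.
\end{equation}
Now use \eqref{glynn bound}, then Lemma \ref{transport} with $g = f/11$, and then Proposition \ref{mean bound} for each row of $A$:
\[
|\per(A)| \leq \E \big[ e^{f(X)} \big] \leq \exp \left[ \frac{\E \Vert AX \Vert_1 - n}{11} \right] \leq \exp \left[ -\frac{n}{11} \left( 1 - \frac{15 h_2 + h_\infty}{16} \right) \right].
\]
This is the first inequality of Theorem \ref{linear theorem}. The second follows from $h_2 \leq 1$. \qed

\section{Proof of Theorems \ref{main theorem} and \ref{real theorem}}\label{section deduction}
Still taking $T = 1$, put $u = 1 - h_2$ and $v = 1 - h_\infty$. Both lie in $[0,1]$, and Theorem \ref{linear theorem} reads
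\[
|\per(A)| \leq e^{-n(15u + v)/176} \leq e^{-nv/176}.
\]

The quantity squared in Theorem \ref{main theorem}(i) is $\delta = \frac{\sqrt{\pi}}{2} u + \big( 1 - \frac{\sqrt{\pi}}{2} \big) v \in [0,1]$. Since $7/8 < \sqrt{\pi}/2 < 1$, we have $8\delta \leq 8u + v$, and so
\[
\frac{15u + v}{176} \geq \frac{\delta}{22} \geq \frac{3\delta^2}{100}.
\]
This proves (i). Part (ii) holds because $v/176 \geq v^2/10^5$.

For Theorem \ref{real theorem}, if $nv \geq 1$ then $nv/176 \geq \sqrt{nv}/400$. If $nv < 1$, the claimed bound exceeds $1$, while $|\per(A)| \leq 1$. In particular, Theorem \ref{real theorem} holds for complex matrices too. \qed

\section{Conclusion}\label{section conclusion}
Theorem \ref{linear theorem} establishes the conjecture of \cite{bd} with $c = 1/176$ and no polynomial factor. The matrices $(1-\varepsilon) I$, which motivated the conjecture, have $1 - h_\infty = \varepsilon$ and permanent $(1-\varepsilon)^n$. So the linear dependence on $1 - h_\infty$ is optimal, and $c$ cannot exceed $1$. Our constants were chosen for easy arithmetic, and we do not know the best value of $c$.

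As for Question B, suppose $\Vert A \Vert_2 \leq 1$ and $|\per(A)| \geq n^{-C}$. Then
\[
\sum_{i=1}^{n} \big( 1 - \Vert r_i \Vert_\infty \big) \leq 176 \, C \log n ,
\]
so for each $\beta > 0$ at most $176 \, C \beta^{-1} \log n$ rows lack an entry of modulus at least $1 - \beta$. The corresponding counts in \cite{bd} are of order $\log^2 n$ over $\R$ and $\sqrt{n \log n}$ over $\C$. As noted there, a condition of this kind is necessary but not sufficient for a large permanent.

\subsection*{Further remarks}
\begin{itemize}
\item Theorem \ref{linear theorem} also contains the equality case of Theorem \ref{norm result}, since $|\per(A)| = \Vert A \Vert_2^n$ forces $h_\infty = \Vert A \Vert_2$.
\item It matters that $X$ is spread over the whole circle, even for real $A$. Lemma \ref{transport} is false for random signs: on $\{-1, 1\}$, the functions $f(x) = g(x) = x/10$ satisfy its hypothesis but not its conclusion.
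\end{itemize}

\end{document}
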